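\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\jm}{\langle\mu\rangle}
\newcommand{\zns}{\zeta_{n,s}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

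\title[]{Sharp growth in the $K$-type of spectral multipliers on $L^p(SL(2,\RR))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the Ricci--Wr\'obel multiplier theorem for functions of $K$-type $n$ on $SL(2,\RR)$. We show that its exact order is $|n|^{4|1/p-1/2|-1}$ when $p<4/3$ or $p>4$, and that it lies between two positive powers of $\log|n|$ for every other $p\ne2$. The previous upper bound was $e^{Cn^2}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=SL(2,\RR)$ and $K=SO(2)$. Consider the left-invariant vector fields
\[
X=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y_1=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y_2=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and the sublaplacian $L=-Y_1^2-Y_2^2$. For $n\in\frac12\ZZ$ let $\mP_n$ be the projection onto
\[
V_n^p=\{f\in L^p(G):f(g\exp\theta X)=e^{in\theta}f(g)\},
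\]
and let $L_n$ be the restriction of $L$ to $V_n^2$. The spectrum of $L_n$ consists of the numbers $n^2+s(1-s)$, where either $\Real s=1/2$ or $s$ belongs to
\[
D_n=\{s: s-|n|\in\ZZ,\ 1\le s\le|n|\}.
\]
Given a bounded Borel function $m$ on the spectrum, put
\[
T_m=m(L_n)\mP_n,\qquad m_n(s)=m(n^2+s(1-s)).
\]

Let $1<p<\infty$, $p\neq2$, and $\delta=|1/p-1/2|$. Ricci and Wr\'obel \cite[Theorem 5.3]{RW} proved that
\begin{equation}\label{RW}
\|T_m\|_{L^p\to L^p}\le C_{p,n}\Big(\|m_n\|_{MH}+\sum_{s\in D_n}s\,|m_n(s)|\Big).
\end{equation}
Here $\|\cdot\|_{MH}$ is the Mikhlin--H\"ormander norm of order two on the strip $|\Real s-1/2|\le\delta$; see \eqref{MH}. For $n=0$ this goes back to Stanton and Tomas \cite{ST} and Anker \cite{A}. The constant obtained in \cite{RW} is at best $e^{Cn^2}$, the loss coming from the global part of the kernel. With joint multipliers of $(L,-iX)$ in mind, the authors ask whether the loss can be made polynomial, or removed altogether.

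We show that the constant is always polynomial and never uniform, and we find the exact exponent. If $C_{p,n}$ is the best constant in \eqref{RW}, then for large $|n|$
\begin{equation}\label{summary}
\begin{aligned}
C_{p,n}&\asymp|n|^{4\delta-1}&&\text{if }p<4/3\text{ or }p>4,\\
\log^{1/4}|n|\lesssim C_{p,n}&\lesssim\log^{9/4}|n|&&\text{if }p=4/3\text{ or }p=4,\\
\log^{\delta}|n|\lesssim C_{p,n}&\lesssim\log^{5\delta+\ve}|n|&&\text{if }4/3<p<4.
\end{aligned}
\end{equation}
The upper bounds (Theorem \ref{thm:main}) hold with the smaller weight $s^{1/2}$ in place of $s$. In the first line the growth is attained by the projection onto the continuous spectrum, and it is caused by the global part of its kernel. For $4/3<p<4$ we also obtain an estimate that is uniform in $n$, under an additional logarithmic decay condition on $m_n$ (Theorem \ref{thm:unif}). Both the range of $p$ and the logarithmic weight in that theorem are optimal. We do not determine the exact power of the logarithm in the last two lines of \eqref{summary}.

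For $n=0$ the hypotheses on the multiplier have been weakened by Ionescu \cite{I} and Wr\'obel \cite{W}. For later work on general $K$-types see \cite{KRR} and its references. The operator $L_n$ is the Laplacian on the hyperbolic plane with constant magnetic field $n$, and dispersive estimates for it are studied in \cite{GWZZ}. We know of no earlier improvement on the growth in \eqref{RW}.

The exponents in \eqref{summary} are those of the planar Bochner--Riesz problem. The reason is that the continuous spectrum starts at the energy $n^2+1/4$, where a strong field makes the classical trajectories horocycles (compare \cite{CL}). Accordingly, our main tool is H\"ormander's form \cite{H} of the Carleson--Sj\"olin theorem \cite{CS}. Jeong, Lee and Ryu \cite{JLR} used this tool for the flat analogue of $L_n$, the twisted Laplacian. Our logarithmic lower bound adapts Fefferman's counterexample \cite{F}, with a Besicovitch set of the kind used by Keich \cite{Ke}. For logarithmic bounds in the corresponding Euclidean problem see C\'ordoba \cite{Co} and Carbery and Seeger \cite{CaSe}.

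Section \ref{sec:pre} fixes the notation and recalls the results we quote. Section \ref{sec:osc} contains the main technical estimate, Lemma \ref{lem:shell}, which concerns radial kernels oscillating with the horocyclic phase. In Section \ref{sec:res} we apply it to the resolvent and to the discrete spectral projections. There, energy identities take the place of the expansions of spherical functions used in \cite{RW}. The multiplier theorems are proved in Section \ref{sec:mult} and the lower bounds in Section \ref{sec:low}.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
We fix $p\in(1,\infty)\setminus\{2\}$ and write $q=\max(p,p')$, so that $2/q=1-2\delta$ and $2/q'=1+2\delta$. The constants in $\lesssim$ and $\asymp$ may depend on $p$, but not on $n$ or on the multiplier. We put $\jm=(1+\mu^2)^{1/2}$.

The condition $\|m_n\|_{MH}<\infty$ means the following. The restriction of $m_n$ to $\Real s=1/2$ extends holomorphically to $|\Real s-1/2|<\delta$, the extension is $C^2$ up to the boundary, and
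\begin{equation}\label{MH}
\|m_n\|_{MH}=\max_{j=0,1,2}\ \sup_{|\Real s-1/2|\le\delta}(1+|s|)^j|m_n^{(j)}(s)|<\infty .
\end{equation}
Complex conjugation interchanges $n$ and $-n$, and for $|n|\le1/2$ our upper bounds are contained in \eqref{RW}. In all proofs we therefore assume $n\ge1$.

\subsection{The upper half-plane}
The facts in this subsection are standard; see \cite{E,Fay} and \cite[Sections 3--5]{RW}. Iwasawa coordinates identify $V_n^p$ with $L^p(\HH)$, where $\HH=\{z=x+iy:y>0\}$ carries the measure $dz=y^{-2}dx\,dy$. Then
\[
L_n=-y^2\big((\partial_x-in/y)^2+\partial_y^2\big).
\]
For $z=x+iy$ and $w=x'+iy'$ let $t=d(z,w)$ be the hyperbolic distance, and set
\[
\rho=\sinh\frac t2=\frac{|z-w|}{2\sqrt{yy'}},\qquad
\omega=2\arctan\frac{x-x'}{y+y'},\qquad \psi=2\arctan\rho .
\]
Note that $\psi'(t)=\sech(t/2)$. Functions of $t$ are regarded as radial functions on $\HH$, and their norms are taken with respect to $2\pi\sinh t\,dt=8\pi\rho\,d\rho$.

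Convolution with a $K$-central kernel of type $n$ takes the form
\[
\Op(k)f(z)=\int_\HH k(d(z,w))\,e^{in\omega(z,w)}f(w)\,dw .
\]
We write $\|k\|_{Cv_p}$ for its norm on $L^p(\HH)$. The kernel is invariant under the maps $z\mapsto cz+c'$ with $c>0$, $c'\in\RR$. Transposition followed by the reflection $x\mapsto-x$ shows that $\|k\|_{Cv_p}=\|k\|_{Cv_{p'}}$.

We have $m(L_n)=\Op(k)$, where
\begin{align}
k&=\frac1{2\pi}\int_0^\infty m_n(\tfrac12+i\la)\,\zeta_{n,1/2+i\la}\,\nu_n(\la)\,d\la+\sum_{s\in D_n}\frac{2s-1}{4\pi}\,m_n(s)\,\zns,\label{inv}\\
\|k\|_2^2&=\frac1{2\pi}\int_0^\infty |m_n(\tfrac12+i\la)|^2\,\nu_n(\la)\,d\la+\sum_{s\in D_n}\frac{2s-1}{4\pi}\,|m_n(s)|^2.\label{planch}
\end{align}
Here $\nu_n(\la)$ equals $\la\tanh\pi\la$ for $n\in\ZZ$ and $\la\coth\pi\la$ otherwise. The spherical functions are
\begin{align}
\zns(t)&=(\cosh\tfrac t2)^{-2s}F(s-n,s+n;1;\tanh^2\tfrac t2)\label{hyp}\\
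&=\frac1{2\pi}\int_{-\pi}^\pi\frac{\exp\big(2in\arg(\cosh\frac t2+e^{-i\theta}\sinh\frac t2)\big)}{(\cosh t+\sinh t\cos\theta)^s}\,d\theta .\label{int}
\end{align}
For $s\in D_n$ we denote the eigenprojection by $P_{n,s}=\frac{2s-1}{4\pi}\Op(\zns)$.

It is convenient to write
\[
\ka=s-\tfrac12=\eta+i\mu,\qquad \La=1+|\ka| .
\]
If $\eta>0$ and $s\notin D_n$, then $(L_n-n^2-s(1-s))^{-1}=\Op(g_\ka)$ with $g_\ka\in L^2$. On $t>0$, both $g_\ka$ and $\zns$ solve
\begin{equation}\label{ode}
g''+\coth t\;g'+\big(n^2\sech^2\tfrac t2+\tfrac14-\ka^2\big)g=0 .
\end{equation}

\subsection{Oscillatory integrals}
For $M>0$ put
\[
\mE(M)=\begin{cases}M^{-2/q}&\text{if }q>4,\\ M^{-1/2}\log^\delta(2+M)&\text{if }2<q\le4.\end{cases}
\]

\begin{lem}[H\"ormander]\label{lem:H}
Let $\varphi(z,\xi)$ be smooth and real on an open subset of $\RR^2\times\RR$, and let $a$ be a test function on that set. Assume that
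\begin{equation}\label{CS}
\det\big(\partial_\xi\nabla_z\varphi,\ \partial_\xi^2\nabla_z\varphi\big)\ne0
\end{equation}
on the support of $a$. Then $S_Mf(z)=\int e^{iM\varphi(z,\xi)}a(z,\xi)f(\xi)\,d\xi$ satisfies
\[
\|S_Mf\|_{L^q(\RR^2)}\le C\,\mE(M)\|f\|_{L^q(\RR)},\qquad M\ge1 .
\]
The constant is uniform when the supports, the derivatives of $\varphi$ and $a$, and the reciprocal of the determinant stay bounded.
\end{lem}

Indeed, \cite[Theorem 1.2]{H} gives $\|S_Mf\|_u\le C(\frac u{u-4})^{1/4}M^{-2/u}\|f\|_r$ for $u>4$ and $3/u+1/r=1$. Since $r<4$, this covers $q>4$. The choice $u=4+1/\log(2+M)$ covers $q=4$. For $q<4$ one interpolates with the $L^2$ bound $CM^{-1/2}$, which follows from \cite[Theorem 1.1]{H} by freezing one variable.

Condition \eqref{CS} holds as soon as $\xi\mapsto\nabla_z\varphi$ moves with nonzero velocity along a curve of nonzero curvature. We shall always verify it in this form.

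\section{Estimates for oscillating kernels}\label{sec:osc}

We begin with the geometry of the phase.

\begin{lem}\label{lem:phase}
Let $\phi=\omega\pm\psi$. For $z\ne w$ the matrix $\nabla_w\nabla_z\phi$ is nonzero, and
\begin{equation}\label{eik}
y(\phi_x^2+\phi_y^2)=2\phi_x .
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha=(w-z)/(w-\bar z)$ be the coordinate of $w$ in the disc model centred at $z$, so that $|\alpha|=\tanh(t/2)$. Differentiation gives $y(\omega_x+i\omega_y)-1=-\alpha$. The geodesic from $z$ to $w$ leaves $z$ in the direction $i\alpha$, so $y(t_x+it_y)=-i\alpha/|\alpha|$. Hence
\[
y(\phi_x+i\phi_y)-1=-\frac\alpha{|\alpha|}\Big(\tanh\frac t2\pm i\sech\frac t2\Big).
\]
The right-hand side has modulus one, which is \eqref{eik}. It turns with nonzero speed when $w$ is rotated about $z$.
\end{proof}

For $R>0$ let $I_R=\{t:R/2\le\rho\le2R\}$. This interval has length comparable to $\ell_R=\min(R,1)$, and the corresponding shell has area comparable to $R^2$. Define
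\[
W=\begin{cases}n^{4\delta-1}&\text{if }q>4,\\ \log^{5/4}(2+n)&\text{if }q=4,\\ 1&\text{if }q<4,\end{cases}
\qquad
\vartheta(r)=\begin{cases}r^{1/2}\log^\delta(2+1/r)&\text{if }q<4,\ r\le1,\\ r^{2\delta}&\text{otherwise,}\end{cases}
\]
and $\Theta(R)=W\vartheta(R/n)$. We shall use repeatedly that
\begin{equation}\label{theta}
\vartheta(r)\lesssim r^{2\delta},\qquad
\Big(\frac{r'}r\Big)^{2\delta}\lesssim\frac{\vartheta(r')}{\vartheta(r)}\lesssim\Big(\frac{r'}r\Big)^{\max(2\delta,1/2)}\quad\text{for }r\le r' .
\end{equation}

Part (i) of the next lemma is a form of the Herz principle \cite{He}; we obtain it along the way.

\begin{lem}\label{lem:shell}
Let $k$ be supported in $I_R$.
\begin{enumerate}
\item[(i)] We have $\|k\|_{Cv_p}\lesssim\min(R,R^{2\delta})\|k\|_2$.
\item[(ii)] If $R\ge1/n$ and $k=e^{\pm in\psi}b$ with $b\in C^1$, then
\[
\|k\|_{Cv_p}\lesssim\Theta(R)\,\|b\|_2^{1/2}\big(\|b\|_2+\ell_R\|b'\|_2\big)^{1/2}.
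\]
\end{enumerate}
\end{lem}

\begin{proof}
We work on $L^q$. Write $b(t)=\beta(\log\rho)$; in (i) take $b=e^{-in\psi}k$. With norms taken on $\RR$, set
\[
\|\beta\|_*=\|\beta\|_2^{1/2}(\|\beta\|_2+\|\beta'\|_2)^{1/2}.
\]
The kernel is $e^{in\phi}\beta(\log\rho)$. We have $\|b\|_2\asymp R\|\beta\|_2$ and $\ell_R\|b'\|_2\asymp R\|\beta'\|_2$. So in (ii) we must prove the bound $\Theta(R)R\|\beta\|_*$.

\smallskip
\emph{Step 1: splitting the amplitude.}
On each piece of the kernel considered below we shall have $n\phi=M\varphi+\text{const}$, where $\varphi$ belongs to a compact family of phases satisfying \eqref{CS}. In the same coordinates $\log|z-w|$ will have bounded derivatives of every positive order.

For $M\ge1$ write $\beta=\beta_0+\beta_1$, where $\widehat{\beta_0}$ is the restriction of $\widehat\beta$ to $|\tau|\le cM$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
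\begin{equation}\label{split}
\|\widehat{\beta_0}\|_1\lesssim\|\beta\|_*,\qquad
\|\beta_1\|_2\lesssim M^{-1/2}\|\beta\|_*\lesssim\mE(M)\|\beta\|_* .
\end{equation}
The function $\beta_0(\log\rho)$ is a superposition of the functions
\[
\rho^{i\tau}=|z-w|^{i\tau}(2y)^{-i\tau/2}(2y')^{-i\tau/2}.
\]
The last two factors do not affect operator norms. The first adds $(\tau/M)\log|z-w|$ to $\varphi$. If $c$ is small enough, \eqref{CS} persists and Lemma \ref{lem:H} applies uniformly in $|\tau|\le cM$. The part $\beta_1$ will be estimated by absolute values.

\smallskip
\emph{Step 2: the case $R\le1$.}
Part (i) follows from $\|k\|_{Cv_p}\le\|k\|_1\lesssim R\|k\|_2$.

For (ii), cover $\HH$ by balls of radius $R$ whose fixed dilates have bounded overlap. By invariance we may restrict $z$ to the ball centred at $i$. Insert a smooth cutoff in $\rho/R$ equal to one on $I_R$. Put $z=i+R\tilde z$, $w=i+R\tilde w$, $M=nR$ and $\varphi=\phi/R$. Then $\tilde z$ and $\tilde w$ are bounded, $|\tilde z-\tilde w|\gtrsim1$ and $y,y'\asymp1$.

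The phase $\varphi$ is smooth in $(R,\tilde z,\tilde w)$ up to $R=0$, where it equals $\tilde x-\tilde x'\pm|\tilde z-\tilde w|$. For each $R\in[0,1]$ the vector $\nabla_{\tilde z}\varphi$ lies on the circle $(y\xi_1-1)^2+(y\xi_2)^2=1$, and its differential in $\tilde w$ is nonzero. This follows from Lemma \ref{lem:phase} for $R>0$ and by inspection for $R=0$. After a finite partition of unity, \eqref{CS} therefore holds with $\xi$ equal to one of the two coordinates of $\tilde w$.

Freeze the other coordinate, and apply Lemma \ref{lem:H} and Minkowski's inequality. The contribution of $\beta_0$ is $O(R^2\mE(nR)\|\beta\|_*)$. That of $\beta_1$ is $O(R^2\|\beta_1\|_2)$, which has the same bound by \eqref{split}. Finally $R\,\mE(nR)\lesssim\Theta(R)$; for $q\le4$ this uses $nR\le n\le n/R$.

\smallskip
\emph{Step 3: decomposition for $R\ge1$.}
Let $v=\sqrt y$ and $v'=\sqrt{y'}$, so that $dz=2v^{-3}dx\,dv$ and $\rho=|z-w|/(2vv')$. Choose $\chi_0\in C_c^\infty(1/2,2)$ with $\sum_j\chi_0(2^{-j}\cdot)=1$ on $(0,\infty)$. For dyadic numbers $a,a'$, let $S_{a,a'}$ be the operator obtained by multiplying the kernel by
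\[
\sum_{j\in\ZZ}\chi_0(2^{-j}|z-w|)\,\mathbf 1_{[a,2a)}(2^{-j/2}v)\,\mathbf 1_{[a',2a')}(2^{-j/2}v').
\]
Then $\Op(k)=\sum_{a,a'}S_{a,a'}$.

As $j$ varies, the horizontal strips containing $z$ have bounded overlap, and so do those containing $w$. By dilation invariance it suffices to estimate the term $j=0$. Cutting the $x$-axis into unit intervals and translating, we may also assume $|x|,|x'|\le3$. The term vanishes unless $aa'\asymp1/R$. In that case $a,a'\lesssim1$, because $|y-y'|\le2$.

In the variables $(x',\log v')$ the gradient of $\log\rho$ is
\[
|z-w|^{-2}\big(x'-x,\ y'^2-y^2-(x-x')^2\big).
\]
Its length is bounded below: if $|x-x'|\le|z-w|/2$, then $|y'^2-y^2|\ge(y-y')^2\ge\frac34|z-w|^2$. The second derivatives are bounded, and $\log\rho$ stays in an interval of bounded length. Hence, for any $\tilde\beta\in L^2(\RR)$, the integral of $|\tilde\beta(\log\rho)|$ over our piece is $O(a'^{-2}\|\tilde\beta\|_2)$ in $w$. By symmetry it is $O(a^{-2}\|\tilde\beta\|_2)$ in $z$. By Schur's test, the piece with amplitude $\tilde\beta$ has norm
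\begin{equation}\label{schur}
\lesssim a^{-2/q}a'^{-2/q'}\|\tilde\beta\|_2 .
\end{equation}

Write $a=\sigma R^{-1/2}$, so that $\sigma\lesssim R^{1/2}$ and $a'\asymp\sigma^{-1}R^{-1/2}$. Then
\[
a^{-2/q}a'^{-2/q'}\asymp R\sigma^{4\delta}.
\]
Summing \eqref{schur} with $\tilde\beta=\beta$ proves (i).

\smallskip
\emph{Step 4: oscillation for $R\ge1$.}
Put $\ve=\max(a,a')$, $v=\ve\tilde v$, $v'=\ve\tilde v'$ and $M=n\ve^2$. The point $(\ve,x,\tilde v,x',\tilde v')$ lies in the compact set
\[
0\le\ve\le C,\quad|x|,|x'|\le3,\quad\tilde v,\tilde v'\ge0,\quad1\le\max(\tilde v,\tilde v')\le2,\quad\tfrac12\le|z-w|\le2 .
\]
We have
\[
\psi=\pi-2\arctan\frac{2vv'}{|z-w|},\qquad
\omega=\pi\sgn(x-x')-2\arctan\frac{v^2+v'^2}{x-x'}\quad(x\ne x').
\]
Near a point of the compact set with $\ve>0$, the function $\varphi=\ve^{-2}\phi$ is smooth, even if $\tilde v$ or $\tilde v'$ vanishes. Near a point with $\ve=0$ we have $x\ne x'$. There we subtract the constant $\pi\sgn(x-x')\pm\pi$ from $\phi$ before dividing by $\ve^2$. The resulting $\varphi$ is again smooth in all five variables, and
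\begin{equation}\label{limit}
\varphi|_{\ve=0}=-\frac{2(\tilde v+\varsigma\tilde v')^2}{x-x'},\qquad\varsigma=\pm\sgn(x-x').
\end{equation}

By \eqref{eik} and continuity, $(\xi_1,\xi_2)=(\varphi_x,\varphi_{\tilde v})$ lies on the curve
\[
4\ve^4\tilde v^2\xi_1^2+\xi_2^2=8\xi_1 .
\]
This is an ellipse or a parabola, so its curvature never vanishes. We claim that the derivative of $(\xi_1,\xi_2)$ in $x'$ or in $\tilde v'$ is nonzero, and that $x'$ can be used when $\tilde v'=0$. There are four cases.
\begin{itemize}
\item If $\ve,\tilde v,\tilde v'>0$, this is Lemma \ref{lem:phase}.
\item If $\ve=0$, then \eqref{limit} gives $\varphi_{\tilde v\tilde v'}\ne0$. When $\tilde v'=0$ it also gives $\varphi_{\tilde vx'}=-4\tilde v(x-x')^{-2}\ne0$.
\item If $\ve>0$ and $\tilde v'=0$, then $\phi=2\arctan((x-x')/y)\pm\pi$. Thus $\phi_y/\phi_x=(x'-x)/y$, which has nonzero derivative in $x'$.
\item If $\ve>0$ and $\tilde v=0$, then $\phi_x=2y'/((x-x')^2+y'^2)$. This Poisson kernel has no critical point in $w$.
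\end{itemize}

By compactness there is a fixed finite partition of unity with the following property. On each patch, either \eqref{CS} holds with $\xi=x'$, or it holds with $\xi=\tilde v'$ and $\tilde v'\gtrsim1$.

In the first case freeze $\tilde v'$, which ranges over an interval of length $a'/\ve$. By Step 1, Lemma \ref{lem:H}, and the inequalities of Minkowski and H\"older, the piece with amplitude $\beta_0$ has norm
\[
\lesssim(a'/\ve)^{1/q'}\mE(M)\|\beta\|_*
\]
with respect to the measures $dx\,d\tilde v$ and $dx'\,d\tilde v'$. In the second case freeze $x'$. The same bound results, since now $a'\asymp\ve$. Returning to the hyperbolic measure multiplies the norm by a factor comparable to $\ve\,a^{-3/q}a'^{-3/q'}$.

We treat $\beta_1$ by \eqref{schur} and \eqref{split}. We may also apply \eqref{schur} to $\beta$ itself, which covers $M\le1$. Altogether,
\begin{equation}\label{piece}
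\|S_{a,a'}\|_{L^q\to L^q}\lesssim R\|\beta\|_*\;\sigma^{4\delta}\min\big\{1,\ (\ve/a)^{1/q}\mE(n\ve^2)\big\}.
\end{equation}

\smallskip
\emph{Step 5: summation.}
Let $r=R/n$. For $\sigma\le1$ we have
\[
(\ve/a)^{1/q}\mE(n\ve^2)\asymp\sigma^{-2/q}\mE(\sigma^{-2}/r)\lesssim\mE(1/r).
\]
These terms of \eqref{piece} therefore sum to at most a multiple of the bound at $\sigma=1$. It remains to show that
\[
\sum_{1\le\sigma\lesssim\sqrt R}\sigma^{4\delta}\min\{1,\mE(\sigma^2/r)\}\lesssim\Theta(R),
\]
where $\sigma$ is dyadic.

If $q>4$, the terms are at most $\sigma^{8\delta-2}r^{1-2\delta}$. They sum to $O(R^{4\delta-1}r^{1-2\delta})=O(n^{4\delta-1}r^{2\delta})$.

Let $q\le4$. Terms with $\sigma^2\le r$ occur only for $r\ge1$, and they sum to $O(r^{2\delta})$. The other terms are at most
\[
\sigma^{4\delta-1}r^{1/2}\log^\delta(2+\sigma^2/r).
\]
For $q<4$ their sum is controlled by the value at $\sigma=\max(1,\sqrt r)$, which is $O(\vartheta(r))$. For $q=4$ there are $O(\log(2+n))$ of them, and each is $O(r^{1/2}\log^{1/4}(2+n))$.
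\end{proof}

\section{Estimates for resolvents and spherical functions}\label{sec:res}

Put $\eta_0=1/4+\delta/2$, so that $\delta<\eta_0<1/2$, and let
\[
\mK=\{\ka=\eta+i\mu:\ \delta<\eta\le\eta_0\jm\}.
\]
On $\mK$ we have $\La\asymp\jm$, and
\begin{equation}\label{L2}
\|g_\ka\|_2\lesssim(\eta\La)^{-1/2},\qquad\ka\in\mK .
\end{equation}
Indeed, $|\ka^2+\la^2|\gtrsim(\eta+|\la-|\mu||)(\La+\la)$ for $\la\ge0$. Since $\eta_0<1/2$, we also have $|\ka^2-x^2|\gtrsim(\La+x)^2$ for $x\ge1/2$. So the integral in \eqref{planch} is $O((\eta\La)^{-1})$ and the sum is $O(\La^{-2})$.

In the next two lemmas $g\in L^2$ is any solution of \eqref{ode} with $\eta\ge\delta$; in particular $|\ka|\asymp\La$. We set
\[
N=\max(n,\La),\qquad R_*=N/\La,\qquad \mI(R)=\|g\,\mathbf 1_{\{\rho\ge R\}}\|_2 .
\]

\subsection{Decay estimates}
The following estimates are of Agmon type.

\begin{lem}\label{lem:decay}
\begin{enumerate}
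\item[(i)] For $R>0$,
\[
\|g'\mathbf 1_{I_R}\|_2\lesssim\Big(\La+\frac n{1+R}+\frac1{\ell_R}\Big)\|g\,\mathbf 1_{\{R/4\le\rho\le4R\}}\|_2 .
\]
\item[(ii)] For $R\ge R_*$ we have $\mI(R)\lesssim(R_*/R)^{2\min(\eta,1)}\,\mI(R_*)$.
\item[(iii)] If $\ka\in\mK$ and $R\le R_*$, then $\mI(R)\lesssim(1+\eta R/R_*)^{-3}\|g\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), multiply \eqref{ode} by $\chi^2\bar g\sinh t$ and integrate by parts. Here $\chi$ is a cutoff equal to one on $I_R$, supported in $R/4\le\rho\le4R$, with $|\chi'|\lesssim1/\ell_R$.

For (ii), let $u=(\sinh t)^{1/2}g$. Then
\[
u''=(\ka^2-U)u,\qquad U=n^2\sech^2\tfrac t2+(2\sinh t)^{-2}.
\]
By (i), $u'$ is square integrable at infinity. Choose a constant $C_1\ge8$ such that
\[
U/|\ka|^2\le\tfrac12(C_1R_*/\rho)^2\qquad\text{for }\rho\ge C_1R_*,
\]
and let $t_1$ correspond to $\rho=C_1R_*$. The function $\mF=-\Real(\bar\ka u'\bar u)$ is integrable at infinity and satisfies
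\[
-\mF'=\eta\big(|u'|^2+(|\ka|^2-U)|u|^2\big).
\]
Thus, for $t\ge t_1$,
\[
\mF(t)\asymp\eta\int_t^\infty\big(|u'|^2+|\ka|^2|u|^2\big).
\]
Since $\mF\le|\ka||u||u'|$, we also have
\[
-\mF'\ge2\eta(1-U/|\ka|^2)^{1/2}\mF\ge2\min(\eta,1)(1-U/|\ka|^2)\mF .
\]
As $\int_{t_1}^\infty U/|\ka|^2\,dt\lesssim1$, it follows that $\mF(t)\lesssim e^{-2\min(\eta,1)(t-t_1)}\mF(t_1)$. Summing (i) over dyadic shells gives $\mF(t_1)\lesssim\eta\La^2\mI(R_*)^2$. Because $e^t\asymp\rho^2$ for $\rho\ge1$, this proves (ii) for $R\ge C_1R_*$. The remaining range is trivial.

In (iii) we may assume $|\mu|\ge1$, since otherwise $\eta\lesssim1$. Then $|\mu|\asymp\La$. Equation \eqref{ode} gives $(\sinh t\,\Ima(g'\bar g))'=2\eta\mu|g|^2\sinh t$, so that
\[
2\eta|\mu|\int_t^\infty|g(\tau)|^2\sinh\tau\,d\tau\le|g(t)||g'(t)|\sinh t .
\]
Let $R_*/\eta\le R\le R_*$. Then $R\ge1/N$, and the factor in (i) is $O(N/(1+R))$. Integrating the last inequality over $I_R$ and using $\ell_R(1+R)\asymp R$, we find
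\[
\mI(2R)^2\lesssim\frac{R_*}{\eta R}\,\mI(R/4)^2 .
\]
Six iterations give (iii) for $R\ge8^6R_*/\eta$. For smaller $R$ it is trivial.
\end{proof}

\subsection{Operator norms}
Let $\chi_R=\chi_0(\rho/R)$, where $R$ is dyadic and $\chi_0$ is as in Section \ref{sec:osc}.

\begin{lem}\label{lem:piece}
If $\La\lesssim n$, then
\[
\|\chi_Rg\|_{Cv_p}\lesssim\Theta(R)\big(1+\La\min(1,R/R_*)\big)^{1/2}\,\mI(R/4).
\]
\end{lem}

\begin{proof}
Here $R_*\asymp n/\La$. For $R\le1/n$ use Lemma \ref{lem:shell}(i) and $R\lesssim\Theta(R)$. For $R\ge R_*$ use Lemma \ref{lem:shell}(ii) with $b=e^{-in\psi}\chi_Rg$. In that case $n\psi'\lesssim\La$ on $I_R$, so Lemma \ref{lem:decay}(i) gives $\|b'\|_2\lesssim\La\,\mI(R/4)$.

Now let $1/n\le R\le R_*$. Put $\varpi=n\psi'$, which is comparable to $n/(1+R)$ on $I_R$. Split $g=g_++g_-$, where
\[
g_\pm=\frac12\Big(g\pm\frac{g'}{i\varpi}\Big).
\]
Lemma \ref{lem:decay}(i) gives $\|(g'/\varpi)\mathbf 1_{I_R}\|_2\lesssim\mI(R/4)$. By \eqref{ode},
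\[
g_\pm'\mp i\varpi g_\pm=\mp\frac1{2i\varpi}\Big(\big(\coth t+\varpi'/\varpi\big)g'+\big(\tfrac14-\ka^2\big)g\Big).
\]
On $I_R$ we have $|\coth t+\varpi'/\varpi|\lesssim1/\ell_R$ and $\ell_R/\varpi\asymp R/n$. Therefore $b_\pm=e^{\mp in\psi}\chi_Rg_\pm$ satisfies
\[
\|b_\pm\|_2\lesssim\mI(R/4),\qquad \ell_R\|b_\pm'\|_2\lesssim(1+\La^2R/n)\,\mI(R/4).
\]
Lemma \ref{lem:shell}(ii) completes the proof.
\end{proof}

\begin{pro}\label{pro:res}
If $\ka\in\mK$ and $|\mu|\le2n$, then
\[
\|g_\ka\|_{Cv_p}\lesssim W\bigg(\frac1\eta\,\vartheta\Big(\frac1{\eta\La}\Big)+\frac{\La^{-2\delta}}{\eta^2(\eta-\delta)}\bigg).
\]
\end{pro}

\begin{proof}
We sum Lemma \ref{lem:piece} over dyadic $R$. By Lemma \ref{lem:decay}(iii), \eqref{theta} and \eqref{L2}, the terms with $R\le R_*$ sum to
\[
\lesssim\Theta(R_*/\eta)\,(\La/\eta)^{1/2}(\eta\La)^{-1/2}\asymp\frac W\eta\,\vartheta\Big(\frac1{\eta\La}\Big).
\]
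For $R\ge R_*$ we have $\Theta(R)\lesssim W\La^{-2\delta}(R/R_*)^{2\delta}$. Parts (ii) and (iii) of Lemma \ref{lem:decay} give
\begin{equation}\label{tail}
\sum_{R\ge R_*}(R/R_*)^{2\delta}\,\mI(R/4)\lesssim\frac{\eta^{-3}\|g_\ka\|_2}{\min(\eta,1)-\delta}\lesssim\frac{\La^{-1/2}}{\eta^2(\eta-\delta)} .
\end{equation}
Multiplication by $W\La^{1/2-2\delta}$ yields the second term.
\end{proof}

\begin{pro}\label{pro:disc}
For $s\in D_n$ we have $\|P_{n,s}\|_{L^p\to L^p}\lesssim Ws^{1/2}$.
\end{pro}

\begin{proof}
Let $g=\frac{2s-1}{4\pi}\zns$. Then $\|g\|_2\asymp s^{1/2}$ by \eqref{planch}. Moreover $\eta\ge1/2$, $\La\asymp s$ and $R_*\asymp n/s$. Lemma \ref{lem:piece}, Lemma \ref{lem:decay}(ii) and \eqref{theta} give
\[
\|P_{n,s}\|_{L^p\to L^p}\lesssim s\sum_R\Theta(R)\min(1,R_*/R)\lesssim Ws\,\vartheta(1/s).
\]
This suffices for $q\ge4$. For $q<4$ it gives $s^{1/2}\log^\delta(2+s)$. We apply this bound with an exponent $q_1\in(q,4)$ and interpolate with the $L^2$ norm, which is one. This removes the logarithm.
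\end{proof}

\section{Multipliers of $L$ on $V_n^p$}\label{sec:mult}

Set
\[
\|m\|_{p,n}=\|m_n\|_{MH}+\sum_{s\in D_n}s^{1/2}|m_n(s)|
\]
and
\[
\mM(\mu)=\max_{j=0,1,2}\jm^j\,\big|m_n^{(j)}(\tfrac12+\delta+i\mu)\big|\lesssim\|m_n\|_{MH}.
\]

\begin{thm}\label{thm:main}
Let $1<p<\infty$, $p\ne2$, $\delta=|1/p-1/2|$ and $\ve>0$. There is a constant $C$, depending only on $p$ and $\ve$, such that for all $n\in\frac12\ZZ$
\[
\|T_m\|_{L^p\to L^p}\le C\,B_p(n)\,\|m\|_{p,n},
\]
where
\[
B_p(n)=\begin{cases}(1+|n|)^{4\delta-1}&\text{if }\delta>1/4,\\ \log^{9/4}(2+|n|)&\text{if }\delta=1/4,\\ \log^{5\delta+\ve}(2+|n|)&\text{if }\delta<1/4.\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:unif}
Let $4/3<p<4$, $p\ne2$. Then, with $C_p$ independent of $n$,
\[
\|T_m\|_{L^p\to L^p}\le C_p\bigg(\|m\|_{p,n}+\int_\RR\mM(\mu)\log^\delta(2+|\mu|)\,\frac{d\mu}{\jm}\bigg).
\]
\end{thm}

\begin{remark}
Summing over $K$-types, we see that a joint multiplier $m(L,-iX)$ is bounded on $L^p(G)$ whenever $\sum_nB_p(n)\|m(\cdot,n)\|_{p,n}<\infty$.
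\end{remark}

The two theorems are proved together. Proposition \ref{pro:disc} disposes of the discrete part $\sum_sm_n(s)P_{n,s}$. We may therefore assume that $m_n=0$ on $D_n$ and that $\|m_n\|_{MH}=1$.

The function $h(\ka)=m_n(1/2+\ka)$ is even. Multiplying it by $e^{\tau\ka^2}$, $0<\tau\le1$, increases $\mM(\mu)$ and the norm \eqref{MH} by at most a constant factor. As $\tau\to0$, the corresponding operators converge strongly on $L^2$. By Fatou's lemma we may thus assume that $h$, $h'$ and $h''$ have Gaussian decay.

We use the Helffer--Sj\"ostrand formula \cite{HS}. Let $\chi_1$ be smooth, equal to one on $[0,1/2]$ and to zero on $[1,\infty)$. Extend $h$ to an even $C^1$ function $\tilde h$ on $\CC$ by setting, for $\eta>\delta$,
\[
\tilde h(\eta+i\mu)=\big(h(\delta+i\mu)+(\eta-\delta)h'(\delta+i\mu)\big)\,\chi_1\Big(\frac{\eta-\delta}{(\eta_0-\delta)\jm}\Big).
\]
Then $\tilde h$ is bounded and vanishes on $[1/2,\infty)$. In the right half-plane, $\bar\partial\tilde h$ vanishes outside $\mK$, and
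\begin{equation}\label{dbar}
|\ka\,\bar\partial\tilde h(\ka)|\lesssim\mM(\mu)\,\frac{\eta-\delta}{\jm},\qquad\ka\in\mK .
\end{equation}

For an even $C^1$ function $f$ with rapid decay, the Cauchy--Pompeiu formula reads
\begin{equation}\label{CP}
f(\xi)=-\frac2\pi\iint_{\eta>0}\frac{\ka\,\bar\partial f(\ka)}{\ka^2-\xi^2}\,d\eta\,d\mu .
\end{equation}
The spectrum of $L_n$ consists of the points $n^2+1/4-\xi^2$ with $\xi\in i\RR$ or $\xi\in D_n-1/2$. At each of them $\tilde h(\xi)$ is the value of the multiplier. Hence
\[
T_m=-\frac2\pi\iint_{\mK}\ka\,\bar\partial\tilde h(\ka)\Op(g_\ka)\,d\eta\,d\mu=T^{low}+T^{high}.
\]
Here $T^{high}$ is obtained by inserting $\theta(\mu)=1-\chi_1(|\mu|/2n)$ in the integral. This cutoff vanishes for $|\mu|\le n$ and equals one for $|\mu|\ge2n$.

\subsection{The continuous part at low frequencies}
By \eqref{theta},
\[
\int_\delta^{\jm}\vartheta\Big(\frac1{\eta\jm}\Big)\,d\eta\lesssim\jm\,\vartheta(\jm^{-2}).
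\]
The definition of $\vartheta$ shows that also $\jm^{-2\delta}\lesssim\jm\,\vartheta(\jm^{-2})$. Proposition \ref{pro:res} and \eqref{dbar} therefore give
\begin{equation}\label{low}
\|T^{low}\|_{L^p\to L^p}\lesssim W\int_{|\mu|\le2n}\mM(\mu)\,\vartheta(\jm^{-2})\,d\mu .
\end{equation}

\subsection{The continuous part at high frequencies}
We show that
\begin{equation}\label{high}
\|T^{high}\|_{L^p\to L^p}\lesssim1 .
\end{equation}

First consider $L^2$. By \eqref{CP} with $f=\theta\tilde h$, the multiplier of $T^{high}$ is
\[
(\theta\tilde h)(\xi)+\frac1\pi\iint_{\eta>0}\tilde h\,\bar\partial\theta\,\Big(\frac1{\ka-\xi}+\frac1{\ka+\xi}\Big)\,d\eta\,d\mu .
\]
This is uniformly bounded, since $\tilde h\,\bar\partial\theta=O(1/n)$ is supported in a disc of radius $O(n)$.

For $|\mu|\ge n$ we have $R_*=1$. Split $g_\ka=g^{loc}_\ka+g^{glo}_\ka$, where $g_\ka^{loc}=\sum_{R\le1}\chi_Rg_\ka$, and split $T^{high}=T^{loc}+T^{glo}$ accordingly. By Lemma \ref{lem:shell}(i) and \eqref{tail}, which did not require $|\mu|\le2n$,
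\[
\|g^{glo}_\ka\|_{Cv_p}\lesssim\La^{-1/2}\eta^{-2}(\eta-\delta)^{-1}.
\]
Together with \eqref{dbar}, this bounds $T^{glo}$ by a multiple of $\int\jm^{-3/2}d\mu$ on $L^p$ and on $L^{p'}$. So $T^{glo}$ is uniformly bounded on $L^2$, and hence so is $T^{loc}$.

It remains to check that $T^{loc}$ is a Calder\'on--Zygmund operator, uniformly in $n$. The Cauchy--Schwarz inequality on each shell, Lemma \ref{lem:decay}(iii) and \eqref{L2} give
\begin{equation}\label{size}
\|(1+\La t)^{1/4}g_\ka^{loc}\|_1\lesssim\sum_{R\le1}\frac{R(1+\La R)^{1/4}}{(1+\eta R)^3}\,\|g_\ka\|_2\lesssim\eta^{-7/4}\La^{-1/4}.
\end{equation}
We also have
\begin{equation}\label{grad}
\|(g_\ka^{loc})'\|_1\lesssim\La\eta^{-1}\|g_\ka\|_2\lesssim\eta^{-3/2}\La^{1/2}.
\end{equation}
On the shells with $1/\La\le R\le1$, this follows in the same way from Lemma \ref{lem:decay}(i). For the region $\rho\le2/\La$, Lemma \ref{lem:decay}(i) provides a point of $I_{1/\La}$ at which
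\[
|g_\ka'|\sinh t\lesssim\La\|g_\ka\|_2 .
\]
By \eqref{ode}, $|(g_\ka'\sinh t)'|\lesssim\La^2|g_\ka|\sinh t$, so the same bound holds throughout the region. Its contribution to \eqref{grad} is therefore $O(\|g_\ka\|_2)$.

Let $K_j(z,w)$ be the part of the kernel of $T^{loc}$ coming from $2^j\le|\mu|<2^{j+1}$. It vanishes unless $2^j\gtrsim n$. The hyperbolic gradients of $\omega$ in $z$ and in $w$ have length at most $2$. Integrating \eqref{size} and \eqref{grad} against \eqref{dbar}, we obtain
\[
\int_\HH|K_j(z,w)|\,(1+2^jd(z,w))^{1/4}\,dz\lesssim1,\qquad
\int_\HH|\nabla_wK_j(z,w)|\,dz\lesssim2^j .
\]
Consequently, if $d(w,w')=r$, then
\[
\sum_j\int_{d(z,w)\ge2r}|K_j(z,w)-K_j(z,w')|\,dz\lesssim\sum_j\min\big(2^jr,(2^jr)^{-1/4}\big)\lesssim1 .
\]
The same holds with $z$ and $w$ interchanged.

The kernel of $T^{loc}$ is supported in $\rho\le2$. We can therefore localize to balls of a fixed radius with bounded overlap. These balls are spaces of homogeneous type with uniform constants. The Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{St} then bounds $T^{loc}$ on $L^p$, and \eqref{high} follows.

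\subsection{The full continuous part}
If $\delta\ge1/4$, then $\vartheta(\jm^{-2})=\jm^{-4\delta}$. The integral in \eqref{low} is then $O(1)$ for $\delta>1/4$ and $O(\log(2+n))$ for $\delta=1/4$. Together with \eqref{high}, this proves Theorem \ref{thm:main} in these cases.

If $\delta<1/4$, then $W=1$ and $\vartheta(\jm^{-2})\asymp\jm^{-1}\log^\delta(2+|\mu|)$. So \eqref{low} and \eqref{high} prove Theorem \ref{thm:unif}. They also give Theorem \ref{thm:main} with the exponent $1+\delta$, which we now improve.

Write $T^{low}=T'+T''$, where $T'$ comes from $\eta\le1/2$. By Proposition \ref{pro:res} and \eqref{dbar},
\[
\|T'\|_{L^p\to L^p}\lesssim\int_\RR\jm^{-1-2\delta}\,d\mu\lesssim1 .
\]
The same bound holds on $L^{p'}$, hence on $L^2$. Thus $T''=T_m-T^{high}-T'$ is uniformly bounded on $L^2$.

Take $q_1\in(q,4)$ and put $\delta_1=1/2-1/q_1$. The set $\mK\cap\{\eta>1/2\}$ is contained in the region $\mK$ associated with $q_1$. Applying Proposition \ref{pro:res} with that exponent, as in \eqref{low}, we get
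\[
\|T''\|_{L^{q_1}\to L^{q_1}}\lesssim\log^{1+\delta_1}(2+n).
\]
Interpolation with $L^2$ gives the exponent $(1+\delta_1)\delta/\delta_1$ on $L^q$, and hence on $L^p$. This exponent tends to $5\delta$ as $q_1\to4$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Lower bounds}\label{sec:low}

Let $\Pi_n$ be the projection onto the continuous spectrum of $L_n$. It is the operator $T_m$ with $m_n=1$ on the strip and $m_n=0$ on $D_n$. Let $s_0\in\{1,3/2\}$ be the least element of $D_n$.

\begin{thm}\label{thm:low}
Let $1<p<\infty$, $p\ne2$. The following hold for all sufficiently large $|n|$.
\begin{enumerate}
\item[(i)] Both $\Pi_n$ and $P_{n,s_0}$ have norm $\gtrsim|n|^{4\delta-1}$ on $L^p$.
\item[(ii)] If $\delta=1/4$, then $\|P_{n,s_0}\|_{L^p\to L^p}\gtrsim\log^{1/4}|n|$.
\item[(iii)] There are $\La_0\asymp|n|^{7/8}$ and a multiplier $m$, with $m_n=0$ on $D_n$, such that
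\[
\|m_n\|_{MH}\lesssim1,\qquad\mM(\mu)\lesssim\frac{\jm^2}{\La_0^2}\,e^{-\mu^2/(2\La_0^2)},\qquad\|T_m\|_{L^p\to L^p}\gtrsim\log^\delta|n| .
\]
\end{enumerate}
\end{thm}

Parts (i) and (iii), together with Theorem \ref{thm:main}, give \eqref{summary}. Parts (i) and (ii) show that the inequality of Theorem \ref{thm:unif} fails whenever $\delta\ge1/4$. Part (iii) shows that its weight $\log^\delta(2+|\mu|)$ cannot be replaced by a locally bounded weight that is $o(\log^\delta|\mu|)$.

\subsection{Radial test functions}
We prove (i) and (ii). For $s\in D_n$ and $f=e^{in\omega(\cdot,i)}f_0(d(\cdot,i))$, the functional equation of spherical functions gives
\begin{equation}\label{rank}
P_{n,s}f=\frac{2s-1}{4\pi}\Big(\int_\HH f_0\,\zns\Big)\,e^{in\omega(\cdot,i)}\zns(d(\cdot,i)).
\end{equation}
By \eqref{int}, there is $c>0$ such that $|\zns(t)-1|\le1/2$ for all $t\le c/n$ and $s\in D_n$.

The series in \eqref{hyp} terminates. Re-expanding it about $1$ and writing $\sigma=\cosh^2(t/2)$, we get
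\[
\zns(t)=(-1)^{n-s}\binom{n+s-1}{2s-1}\sigma^{-s}F(s-n,s+n;2s;1/\sigma).
\]
The ratio of consecutive terms of this series has modulus at most $n^2/\sigma$. So $|F-1|\le1/3$ when $\sigma\ge4n^2$. The binomial coefficient is at most $n^{2s-1}/(2s-1)!$, and it is $\gtrsim n^{2s_0-1}$ when $s=s_0$. Hence, for $A\ge2$, on the shell $\Sigma=\{An\le\cosh(t/2)\le2An\}$ we have
\begin{equation}\label{far}
|\zeta_{n,s_0}|\gtrsim n^{-1}A^{-2s_0},\qquad\sum_{s\in D_n,\ s>s_0}s\,|\zns|\lesssim n^{-1}A^{-2s_0-2}.
\end{equation}

Fix $A$ large. Let $f_0$ be the indicator function of $\{t\le c/n\}$, normalized in $L^1$, so that $\|f\|_{q'}\asymp n^{2/q}$. On $\Sigma$ we have $\Pi_nf=-\sum_sP_{n,s}f$. By \eqref{rank} and \eqref{far}, both $|\Pi_nf|$ and $|P_{n,s_0}f|$ are $\gtrsim1/n$ there. Since $\Sigma$ has area comparable to $n^2$, both operators have norm
\[
\gtrsim n^{2/q'-1-2/q}=n^{4\delta-1}
\]
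on $L^{q'}$. This proves (i). Only the values of the kernels at distance about $2\log n$ were used.

For (ii), formula \eqref{rank} gives $\|P_{n,s_0}\|_{L^4\to L^4}\gtrsim\|\zeta_{n,s_0}\|_{4/3}\|\zeta_{n,s_0}\|_4$. The first factor is $\gtrsim n^{1/2}$ by \eqref{far}. By \eqref{hyp}, in terms of Jacobi polynomials,
\[
\zeta_{n,s_0}=\cos^{2s_0}(\psi/2)\,P^{(0,2s_0-1)}_{n-s_0}(\cos\psi).
\]
Their classical asymptotics \cite[Theorem 8.21.13]{Sz} give
\[
\zeta_{n,s_0}=\big(\pi(n-s_0)\rho\big)^{-1/2}\Big(\cos\big(n\psi-\tfrac\pi4\big)+O\big((n\rho)^{-1}\big)\Big),\qquad\frac1n\le\rho\le1 .
\]
Thus $\|\zeta_{n,s_0}\|_4^4\gtrsim n^{-2}\log n$, and (ii) follows.

\subsection{A Besicovitch construction}
We prove (iii). Choose an integer $J$ with $\ell=4^J\asymp n^{1/4}$, and let $\La_0=n/\sqrt\ell$. Put $\Psi(x)=xe^{-x}$. Define $m_n(1/2+\ka)=\Psi(-\ka^2/\La_0^2)$ on the strip and $m_n=0$ on $D_n$. The stated bounds for $\|m_n\|_{MH}$ and $\mM$ follow by differentiation.

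We first compare $T_m=\Op(k)$ with a Euclidean convolution. Taylor expansion in \eqref{int} gives, for $t\le1$ and $\la\ge0$,
\[
\zeta_{n,1/2+i\la}(t)=J_0\big(t\sqrt{n^2+\la^2}\big)+O\big(t+(n+\la)t^2\big),
\]
where $J_0$ is the Bessel function. The function $\nu_n(\la)-\la$ is integrable on $(0,\infty)$. So \eqref{inv} shows that $n^{-2}k(r/n)=k_0(r)+O(\ell^2/n)$ for $r\lesssim\ell$, where
\[
k_0(r)=\frac1{4\pi\ell}\int_0^\infty\Psi(x)\,J_0\big(r\sqrt{1+x/\ell}\big)\,dx .
\]
The functions $k_0$ and $k_0'$ are bounded uniformly in $\ell$.

Let $B\subset\RR^2$ be the disc of radius $6\ell$ about the origin. For $z=i+\tilde z/n$ and $w=i+\tilde w/n$ with $\tilde z,\tilde w\in B$, we have
\[
nt=|\tilde z-\tilde w|+O(\ell^2/n),\qquad n\omega=\tilde x-\tilde x'+O(\ell^2/n),\qquad y,y'=1+O(\ell/n).
\]
With respect to Lebesgue measure on $B$, the kernel of $T_m$ is therefore
\[
e^{i(\tilde x-\tilde x')}k_0(|\tilde z-\tilde w|)+O(\ell^2/n).
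\]
The error term has operator norm $O(\ell^4/n)=O(1)$, and the modulation is harmless. It thus suffices to prove that Euclidean convolution with $k_0$ has norm $\gtrsim J^\delta$ on $L^q(B)$. From now on we drop the tildes.

The asymptotics of $J_0$ give, for $\ell\le r\le5\ell$,
\begin{equation}\label{k0}
k_0(r)=c_0\,\ell^{-3/2}\Real\big(e^{i(r-\pi/4)}\alpha(r/\ell)\big)+O(\ell^{-5/2}),
\end{equation}
where $c_0>0$ and $\alpha(u)=u^{-1/2}(1-iu/2)^{-2}$. Note that $\Ima\alpha\gtrsim1$ on $[1,5]$.

For $\mathbf d\in\{0,1\}^J$ let
\[
Y_{\mathbf d}(x)=\sum_{j=1}^Jd_j2^{-j}(x-j/J).
\]
If $x\ge2$, the numbers $Y_{\mathbf d}(x)$ are $2^{-J}$-separated, as one sees from the first digit at which two sequences differ. If $(l-1)/J\le x\le l/J$ with $1\le l\le J$, the terms with $j\ge l$ contribute $O(2^{-l}/J)$. So the $2^{-J}$-neighbourhood of $\{Y_{\mathbf d}(x)\}_{\mathbf d}$ has length $O(1/J+2^{l-J})$. The integral of this length over $0\le x\le1$ is $O(1/J)$.

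For a small constant $c<1/2$, consider the strips $|y-\ell\,Y_{\mathbf d}(x/\ell)|\le c2^J$. Let $E_{\mathbf d}$ be the part with $0\le x\le\ell$, and $F_{\mathbf d}$ the part with $2\ell\le x\le3\ell$. These sets lie in $B$, and each has area $2c\ell^{3/2}$. The sets $F_{\mathbf d}$ are pairwise disjoint, while
\[
\Big|\bigcup_{\mathbf d}E_{\mathbf d}\Big|\lesssim\ell^2/J .
\]

Let $\mathbf e$ be the unit vector along the strip pointing to the right, and put $f_{\mathbf d}(w)=e^{-i\mathbf e\cdot w}\mathbf 1_{F_{\mathbf d}}(w)$. For $z\in E_{\mathbf d}$ and $w\in F_{\mathbf d}$, the distance $r=|z-w|$ lies in $[\ell,5\ell]$ and equals $\mathbf e\cdot(w-z)+O(c^2)$.

Write the real part in \eqref{k0} as a sum of two exponentials. In the term containing $e^{ir}$ the oscillation cancels that of $f_{\mathbf d}$. Since $\Ima\alpha\gtrsim1$, this term contributes $\gtrsim c$ to $|k_0*f_{\mathbf d}(z)|$, up to an error $O(c^3)$. The term containing $e^{-ir}$ contributes $O(c^3+1/\ell)$, by an integration by parts in the direction $\mathbf e$. Fixing $c$ small and taking $J$ large, we conclude that $|k_0*f_{\mathbf d}|\gtrsim1$ on $E_{\mathbf d}$.

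For every choice of signs, $\|\sum\pm f_{\mathbf d}\|_q\asymp\ell^{2/q}$. By Khintchine's inequality, some choice satisfies
\[
\Big\|k_0*\sum\pm f_{\mathbf d}\Big\|_{L^q(B)}\gtrsim\Big\|\sum\mathbf 1_{E_{\mathbf d}}\Big\|_{q/2}^{1/2}.
\]
Since $\sum|E_{\mathbf d}|\asymp\ell^2$, H\"older's inequality bounds the right-hand side below by a multiple of
\[
\big(\ell^2(\ell^2/J)^{2/q-1}\big)^{1/2}=\ell^{2/q}J^\delta .
\]
As $J\asymp\log n$, this proves (iii).\qed

\end{document}
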